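\documentclass[a4paper,11pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\dm}{d_{\max}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\un}[1]{{\textstyle\bigcup}\,#1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{exam}{Example}[section]

\begin{document}
\pagestyle{plain}

\title{The Maximal Minimum Distance of\\ Locally Repairable Matroids and Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest minimum distance of a matroid of size $n$ and rank $k$ with all-symbol locality $(r,\delta)$ is determined for all parameters, in terms of a Tur\'an number of multigraphs. The generalized Singleton bound is attained if and only if a certain multigraph exists, and otherwise the largest distance is given by an explicit formula. The upper bounds hold for all locally repairable codes (LRCs), linear or not, over any alphabet.

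Linear codes over all large finite fields attain the matroid optimum whenever it is below the Singleton bound. They also attain it whenever $k\le 2r$ or $\delta\le r+2$, and in several further ranges. Some restriction is necessary: for $k=13$ and $r=4$ there are parameters for which linear LRCs meeting the Singleton bound exist over all large fields of one characteristic, but over no field of large characteristic.
\end{abstract}

\section{Introduction}

A distributed storage system has to survive many simultaneous failures, and it has to repair a few failures cheaply. Locally repairable codes (LRCs) serve both purposes. Such a code has length $n$, dimension $k$ and minimum distance $d$, and every symbol lies in a set of at most $r+\delta-1$ symbols within which any $\delta-1$ erasures can be corrected. The basic question is how large $d$ can be for given $(n,k,r,\delta)$ when the alphabet is unrestricted.

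Westerb\"ack, Freij-Hollanti, Ernvall and Hollanti \cite{WFEH} extended these parameters to matroids, and studied the largest distance $\dm(n,k,r,\delta)$ of a matroid. Following them, we call a code or matroid \emph{perfect} if it meets the generalized Singleton bound of \cite{Gopalan,Prakash},
\begin{equation}\label{eq:singleton}
d\le d^*:=n-k+1-\left(\left\lceil k/r\right\rceil-1\right)(\delta-1).
\end{equation}
Their work leaves two questions: for which parameters do perfect objects exist, and what is $\dm$ when they do not? We answer both for matroids, and then examine how far the answers carry over to codes. Throughout, we write
\begin{equation}\label{eq:notation}
t=\delta-1,\quad R=r+t,\quad h=\left\lceil \frac kr\right\rceil,\quad a=hr-k,\quad m=\left\lceil \frac nR\right\rceil,\quad b=mR-n.
\end{equation}

\subsection{Related work}

Song \emph{et al.} \cite{Song} decided the existence of perfect linear LRCs in several parameter classes. The main theorem of \cite{WFEH} treats the cases $b\le a$ and $a<h-1$, and gives sufficient conditions in the remaining case by means of weighted graphs.

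For linear codes with $\delta=2$ the optimum is $d^*$ or $d^*-1$. Wang and Zhang \cite{WangZhang} determined it for $b<m$. Khabbazian \cite{Khabbazian}, and subsequently Khabbazian and M\'edard, proved that it equals $d^*$ exactly when there is a multigraph with $m$ vertices and $b$ edges in which any $h$ vertices span at most $a$ edges. Our criterion is theirs, extended to all $\delta$. The extremal problem behind it was studied by F\"uredi and K\"undgen \cite{FK}.

Less was known for $\delta>2$. P\"oll\"anen \emph{et al.} \cite{Pollanen} constructed perfect codes for $h=2$ and $b\le a(m-1)$, and proved the lower bound that appears as Proposition~\ref{prop:lower} below. They showed that in the non-perfect case this bound is optimal within the construction of \cite{WFEH}, and suggested that it is tight or almost tight in general. Cai \emph{et al.} \cite{Cai} improved \eqref{eq:singleton} for linear codes by analyzing how locality sets intersect, and obtained sharp bounds in two families of cases. They list as open the existence of perfect codes in two regions, and the sharp bound in many of the cases where perfect codes do not exist.

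The new difficulty for $\delta>2$ is that a locality set may overlap the others so much that it contributes fewer than $\delta-1$ new dependencies. This affects both the bounds and the constructions.

\subsection{Contributions and organization}

Let $\ex(m;h,a)$ be the largest number of edges of a loopless multigraph on $m$ vertices in which any $h$ vertices span at most $a$ edges. Put
\begin{equation}\label{eq:phi}
s=R-b,\qquad f=(h-1)\left\lfloor\frac{s}{m-1}\right\rfloor+\min\{h-1,\ s\bmod (m-1)\},\qquad \phi=\min\{t,f\}.
\end{equation}
Our results are the following.
\begin{enumerate}[(i)]
\item Theorem~\ref{thm:upper} shows that if $b>\ex(m;h,a)$, then every matroid and every code, over any alphabet, satisfies $d\le d^*-\phi$. So the lower bound of \cite{Pollanen} is exactly tight.
\item Theorem~\ref{thm:main}, the main result, states that for all parameters
$$
\dm(n,k,r,\delta)=\begin{cases} d^* & \text{if } b\le \ex(m;h,a),\\ d^*-\phi & \text{if } b>\ex(m;h,a).\end{cases}
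$$
\item Theorem~\ref{thm:linear} shows that linear codes over every large finite field attain this value, except possibly in one range where $\delta$ is large compared with $r$.
\item Theorem~\ref{thm:char} shows that exceptions in that range do occur, and that the optimum for linear codes over large fields can depend on the characteristic.
\end{enumerate}
We do not decide whether, throughout the exceptional range, $\dm$ is attained by a code over \emph{some} alphabet. Section~\ref{sec:upper} contains the upper bound, Section~\ref{sec:constr} the constructions and the main theorem, and Section~\ref{sec:linear} the results on linear codes. The three longest proofs are deferred to the Appendix.

\section{Preliminaries}

\subsection{Parameters $(n,k,d,r,\delta)$ of codes and matroids}

Let $E=[n]$. A \emph{code} is any set $C\subseteq\mathbb{A}^E$ with $|C|=|\mathbb{A}|^k$, where $\mathbb{A}$ is a finite set with at least two elements. A set $S\subseteq E$ with $|S|\le R$ is a \emph{locality set} of $C$ if any two codewords that differ on $S$ differ in at least $\delta$ coordinates of $S$.

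For a matroid on $E$ of rank $k$, the minimum distance $d$ is the least size of a set whose deletion lowers the rank. A set $S$ with $|S|\le R$ is a locality set if deleting at most $t$ elements from $S$ never lowers its rank. A code or matroid has \emph{locality} $(r,\delta)$ if its locality sets cover $E$. A linear code and its matroid have the same parameters.

We assume throughout that
$$
\delta\ge2\quad\text{and}\quad 1\le r<k\le n-ht .
$$
The last inequality is necessary for a matroid to exist \cite{WFEH}, and the case $r=k$ is that of MDS codes. Thus $h\ge 2$, $0\le a<r$ and $0\le b<R$. Since $n-k-ht=(m-h)R-(b-a)$, we have $m\ge h$, and $m>h$ whenever $b>a$. Also $n=(m-1)R+s$.

For a list $x$ of nonnegative integers, padded with zeros if necessary, let $\sigma_j(x)$ be the sum of its $j$ largest entries.

\begin{lemma}\label{lem:list}
Every list $x$ of at most $m-1$ nonnegative integers with sum at least $s$ has $\sigma_{h-1}(x)\ge f$. Equality holds for the list of $m-1$ entries with sum $s$ whose entries differ by at most one. In particular $1\le f\le s$.
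\end{lemma}

\begin{proof}
Let $c=\lfloor s/(m-1)\rfloor$. If the $(h-1)$th largest entry exceeds $c$, then $\sigma_{h-1}(x)\ge(h-1)(c+1)\ge f$. Otherwise the remaining entries sum to at most $(m-h)c$, and $\sigma_{h-1}(x)\ge s-(m-h)c\ge f$. The other statements are immediate.
\end{proof}

\subsection{Multigraphs}

Multigraphs have no loops. For a set $I$ of vertices, $e(I)$ is the number of edges with both ends in $I$. A multigraph on $[m]$ is \emph{admissible} if $e(I)\le a$ whenever $|I|\le h$. Deleting edges preserves admissibility, so an admissible multigraph with exactly $b$ edges exists if and only if $b\le\ex(m;h,a)$. Clearly $\ex(m;h,a)\ge a$.

\subsection{Cyclic flats}

A cyclic flat of a matroid is a flat that is a union of circuits. We construct matroids with the following theorem.

\begin{thm}[\cite{BdM}]\label{thm:BdM}
Let $\cZ\subseteq 2^E$ be a lattice under inclusion, with least element $\emptyset$, and let $\rho:\cZ\to\mathbb{Z}$ satisfy $\rho(\emptyset)=0$. Suppose that for all $X,Y\in\cZ$,
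\begin{enumerate}[(a)]
\item $0<\rho(Y)-\rho(X)<|Y|-|X|$ if $X\subsetneq Y$,
\item $\rho(X)+\rho(Y)\ge\rho(X\vee Y)+\rho(X\wedge Y)+|(X\cap Y)\setminus(X\wedge Y)|$.
\end{enumerate}
Then $\cZ$ is the set of cyclic flats of a matroid on $E$ whose rank function extends $\rho$ by
\begin{equation}\label{eq:rank}
\rho(X)=\min\{\rho(Z)+|X\setminus Z|:Z\in\cZ\}.
\end{equation}
\end{thm}

\subsection{Closure and rank for arbitrary codes}

For a code, let $\cl(X)$ be the set of coordinates $y$ such that any two codewords that agree on $X$ also agree at $y$. For a matroid, let $\cl$ be the usual closure. In both cases define
$$
\rho(X)=\min\{|A|:A\subseteq E,\ X\subseteq\cl(A)\},\qquad \eta(X)=|X|-\rho(X).
$$
For a matroid these are the rank and the nullity. For a general code $\rho$ need not be submodular, and we use only the following properties.

\begin{proposition}\label{prop:basic}
For every code or matroid, and all $X,Y\subseteq E$, the following hold.
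\begin{enumerate}[(i)]
\item $\rho$ and $\eta$ are nondecreasing, $\rho(\cl(X))=\rho(X)$, $\rho(X\cup Y)\le\rho(X)+\rho(Y)$ and $\rho(E)\ge k$.
\item Let $S$ be a locality set. If $|S\setminus X|\le t$, then $S\subseteq\cl(X)$. If $|S\setminus X|\ge t$, then $\eta(X\cup S)\ge\eta(X)+t$. In either case $\rho(X\cup S)\le\rho(X)+r$.
\item If $\rho(X)<k$, then $\eta(X)\le n-k+1-d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from the definitions, since adding an element raises $\rho$ by $0$ or $1$. For (ii), the set $X\cup S$ lies in the closure of $X$ together with all but any $t$ elements of $S\setminus X$. For (iii), add elements to $X$ until reaching a set $Y$ with $\rho(Y)=k-1$. Then $\cl(Y)\ne E$, so $|Y|\le n-d$, and $\eta(X)\le\eta(Y)\le n-d-k+1$.
\end{proof}

\section{An Upper Bound for Matroids and Arbitrary Codes}\label{sec:upper}

In this section we fix a code or matroid with locality $(r,\delta)$, and write $\mu=d^*-d$.

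\subsection{Overlaps of locality sets}

The first lemma is the chain argument of \cite{Gopalan,Prakash,WFEH}, started from an arbitrary set.

\begin{lemma}\label{lem:chain}
If $1\le j\le h$ and $\rho(X)<jr-a$, then $\eta(X)\le(j-1)t+\mu$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. The case $j=h$ is Proposition~\ref{prop:basic}(iii). If $j<h$, then $\cl(X)\neq E$, so some locality set $S$ is not contained in $\cl(X)$. By Proposition~\ref{prop:basic}(ii), $\rho(X\cup S)<(j+1)r-a$ and $\eta(X)\le\eta(X\cup S)-t$. Now apply the induction hypothesis to $X\cup S$.
\end{proof}

Taking $X=\emptyset$ and $j=1$ gives $\mu\ge0$, which is \eqref{eq:singleton}.

\begin{definition}
The \emph{overlap} of a family $J$ of distinct locality sets is $\omega(J)=R|J|-|\un J|$. A family is \emph{sparse} if each of its subfamilies with at most $h$ members has overlap at most $a$. It is \emph{critical} if it is not sparse but all its proper subfamilies are sparse.
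\end{definition}

For $S\in J$, let $\pi_J(S)$ be the number of elements of $S$ that lie in no other member of $J$. Then
\begin{equation}\label{eq:increment}
\omega(J)-\omega(J\setminus\{S\})=R-\pi_J(S)\ge0 .
\end{equation}

\begin{lemma}\label{lem:families}
Suppose that $\mu<t$, and let $J$ be a family of $j$ locality sets, where $1\le j\le h$.
\begin{enumerate}[(i)]
\item If $J$ is sparse, then $\pi_J(S)>t$ for all $S\in J$, $\eta(\un J)\ge jt$, and $jr-a\le\rho(\un J)\le jr-\omega(J)$.
\item If $J$ is critical, then $j\le3$ and $\pi_J(S)<t$ for all $S\in J$. In particular, each member of $J$ lies in the closure of the union of the others.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:increment}, $\pi_J(S)\ge R-a>t$. Adding the members one at a time gives $\eta(\un J)\ge jt$, which is equivalent to $\rho(\un J)\le jr-\omega(J)$. Since $jt>(j-1)t+\mu$, Lemma~\ref{lem:chain} gives $\rho(\un J)\ge jr-a$.

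(ii) Suppose that $\pi_J(S)\ge t$. Adding $S$ last, we obtain $\eta(\un J)\ge jt$ from (i). Hence $\rho(\un J)\le jr-\omega(J)<jr-a$, contradicting Lemma~\ref{lem:chain}. So $\Delta=\min_{S\in J}(R-\pi_J(S))$ exceeds $r$.

Every element of $\un J$ is counted at least twice in $\sum_{S\in J}(|S|+\pi_J(S))$. Therefore $\sum_{S\in J}(R-\pi_J(S))\le2\omega(J)$. By \eqref{eq:increment} we also have $\omega(J)\le a+\Delta$. Thus $(j-2)\Delta\le2a<2\Delta$, and $j\le3$.
\end{proof}

\subsection{A structure theorem}

Critical pairs and triples do occur in good codes. The next theorem says that they cannot be used to exceed $d^*-\phi$.

\begin{thm}\label{thm:structure}
Suppose that $b>a$, and that $b\ge 2a$ if $h=3$. If $d>d^*-\phi$, then there is a sparse family of $m$ locality sets.
\end{thm}

\begin{proof}
See the Appendix.
\end{proof}

\begin{lemma}\label{lem:graph}
If $\{S_1,\dots,S_m\}$ is a sparse family, then there is an admissible multigraph on $[m]$ with at least $b$ edges.
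\end{lemma}

\begin{proof}
For each $x\in\bigcup_iS_i$, choose a tree on $\{i:x\in S_i\}$ and label its edges by $x$. For each $i$, add $R-|S_i|$ unlabelled edges joining $i$ to some other vertex. For $I\subseteq[m]$,
$$
e(I)\le\sum_{i\in I}(R-|S_i|)+\sum_{x\in\bigcup_{i\in I}S_i}\bigl(|\{i\in I:x\in S_i\}|-1\bigr)=\omega(\{S_i:i\in I\}),
$$
with equality when $I=[m]$. So the multigraph is admissible, and it has at least $mR-n=b$ edges.
\end{proof}

\subsection{The improved bound}

\begin{thm}\label{thm:upper}
If $b>\ex(m;h,a)$, then every code and every matroid with locality $(r,\delta)$ satisfies $d\le d^*-\phi$.
\end{thm}

\begin{proof}
We have $b>a$, and hence $m>h$. If $h=3$, then a $4$-cycle with multiplicities alternately $\lfloor a/2\rfloor$ and $\lceil a/2\rceil$ is admissible, so $b>2a$. If $d>d^*-\phi$, then Theorem~\ref{thm:structure} and Lemma~\ref{lem:graph} give $b\le\ex(m;h,a)$, a contradiction.
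\end{proof}

\section{Constructions and the Maximal $d$}\label{sec:constr}

\subsection{Perfect matroids from multigraphs}\label{sec:graph}

Let $G$ be an admissible multigraph on $[m]$ with exactly $b$ edges. Let $F_i$ consist of the edges at $i$ together with $R-\deg(i)$ new elements, which we call \emph{private}. Every $F_i$ has a private element, because $\deg(i)\le b<R$. With $F_I=\bigcup_{i\in I}F_i$ we have
$$
|F_I|-t|I|=r|I|-e(I).
$$
In particular $|F_{[m]}|=n$, and we identify $F_{[m]}$ with $E$. The weighted graphs of \cite{WFEH} are triangle-free and have degrees below $r$. We impose neither condition, and rely on the following lemma instead.

\begin{lemma}\label{lem:count}
Let $I\subseteq[m]$ with $|I|\ge h$. Then $r|I|-e(I)\ge k$ in each of the following cases:
\begin{enumerate}[(i)]
\item $|I|\le\max\{h,(h-1)^2\}$,
\item $b\le a+(h-1)(h-2)r$,
\item all degrees of $G$ are at most $r$.
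\end{enumerate}
\end{lemma}

\begin{proof}
Put $j=|I|$. We need $e(I)\le a+(j-h)r$, which is clear for $j=h$. Averaging over the $h$-subsets of $I$ gives
$$
e(I)\le a\,\frac{j(j-1)}{h(h-1)}=a+a(j-h)\frac{j+h-1}{h(h-1)} .
$$
The last fraction is at most $1$ when $j\le(h-1)^2$, which proves (i). If $j>(h-1)^2$, then $j-h\ge(h-1)(h-2)$, and (ii) follows from $e(I)\le b$. For (iii), add vertices one at a time to an $h$-subset of $I$.
\end{proof}

\begin{thm}\label{thm:construction}
The sets $F_I$ with $|I|<h$, of rank $r|I|-e(I)$, together with $E$, of rank $k$, are the cyclic flats of a perfect matroid $M(G)$ with locality $(r,\delta)$.
\end{thm}

\begin{proof}
We apply Theorem~\ref{thm:BdM}. The private elements ensure that $F_I\subseteq F_J$ only if $I\subseteq J$. So the sets form a lattice, with $F_I\wedge F_J=F_{I\cap J}$, and with $F_I\vee F_J$ equal to $F_{I\cup J}$ if $|I\cup J|<h$ and to $E$ otherwise.

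For $I\subsetneq J$ with $|J|<h$, the rank increases by at least $r-a>0$, and the nullity increases by $t|J\setminus I|>0$. Moreover $F_I$ has rank at most $(h-1)r<k$ and nullity at most $(h-1)t<n-k$. This proves (a).

Condition (b) is trivial for comparable sets. For $F_I$ and $F_J$ it reduces to
$$
r|I\cup J|-e(I\cup J)\ge\rho(F_I\vee F_J).
$$
This is an equality if $|I\cup J|<h$. Otherwise it follows from Lemma~\ref{lem:count}(i), because $|I\cup J|\le 2h-2\le\max\{h,(h-1)^2\}$.

Every nonempty cyclic flat has rank at least $r$. So by \eqref{eq:rank}, any $r$ elements of $F_i$ are independent, and $F_i$ is a locality set. Every cyclic flat other than $E$ has nullity at most $(h-1)t$. So by \eqref{eq:rank}, every set of $k+(h-1)t$ elements has rank $k$, which means that $d\ge d^*$.
\end{proof}

\subsection{Codes from parity-check patterns}

The next lemma is a standard use of Hall's theorem; compare the Tanner graphs of \cite{Khabbazian}.

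\begin{lemma}\label{lem:parity}
Let $F_1,\dots,F_g$ be sets with union $E$, and let $t_i$ and $\nu$ be integers with $t\le t_i<|F_i|\le r+t_i$ and $0\le\nu\le n-k$. Suppose that every $I\subseteq[g]$ satisfies
$$
\sum_{i\in I}t_i\le\nu\qquad\text{or}\qquad |F_I|-\sum_{i\in I}t_i\ge k .
$$
Then over every sufficiently large finite field there is a linear $[n,k]$ code with locality $(r,\delta)$ and $d\ge n-k+1-\nu$.
\end{lemma}

\begin{proof}
The case $I=[g]$ gives $\sum_it_i\le n-k$. Let $H$ be an $(n-k)\times n$ matrix with a block of $t_i$ rows supported on $F_i$ for each $i$, and with the other rows unrestricted. Take all permitted entries to be independent indeterminates.

Let $X$ be a nonempty set of at most $n-k-\nu$ columns, and let $I=\{i:F_i\cap X=\emptyset\}$. The number of rows that meet $X$ is $n-k-\sum_{i\in I}t_i$. This is at least $n-k-\nu$ or at least $n-|F_I|$, and so it is at least $|X|$. By Hall's theorem, any $n-k-\nu$ columns of $H$ are independent. Also, any $t_i$ columns from $F_i$ are independent within the $i$th block. Over a large field we can specialize the indeterminates and keep these properties.

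Take a $k$-dimensional subspace of the kernel. It has $d\ge n-k+1-\nu$, and each nonzero restriction of a codeword to $F_i$ has weight greater than $t_i$. So deleting any $t_i-t$ elements from $F_i$ leaves a locality set, and these sets cover $E$.
\end{proof}

\begin{proposition}[\cite{Pollanen}]\label{prop:lower}
If $b>a$, then over every sufficiently large finite field there is a linear $[n,k]$ code with locality $(r,\delta)$ and $d\ge d^*-\phi$.
\end{proposition}

\begin{proof}
We include the short proof, which applies Lemma~\ref{lem:parity} to a partition of $E$ with $\nu=(h-1)t+\phi$. Recall that $m>h$.

If $f\le t$, use $m-1$ parts with $|F_i|=R+x_i$ and $t_i=t+x_i$, where $x$ is the balanced list of Lemma~\ref{lem:list}. The first alternative holds for $|I|<h$, and the second for $|I|\ge h$.

If $f>t$, then $s>t$. Use $m-1$ parts of size $R$ and one of size $s$, with all $t_i=t$. The first alternative holds for $|I|\le h$, and the second for $|I|>h$.
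\end{proof}

\subsection{The maximal $d$ for $(n,k,r,\delta)$-matroids}

\begin{thm}\label{thm:main}
Let $\delta\ge2$ and $1\le r<k\le n-\lceil k/r\rceil(\delta-1)$. With the notation \eqref{eq:notation} and \eqref{eq:phi}, the largest minimum distance of a matroid of size $n$ and rank $k$ with locality $(r,\delta)$ is
$$
\dm(n,k,r,\delta)=\begin{cases} d^* & \text{if } b\le \ex(m;h,a),\\ d^*-\phi & \text{if } b>\ex(m;h,a).\end{cases}
$$
No code with these parameters, over any alphabet, has a larger minimum distance.
\end{thm}

\begin{proof}
The upper bounds are Lemma~\ref{lem:chain} and Theorem~\ref{thm:upper}. The lower bounds are Theorem~\ref{thm:construction} and Proposition~\ref{prop:lower}.
\end{proof}

The Tur\'an number cannot be avoided in such a formula. Given any $m>h\ge2$ and $a,b\ge0$, the choice $r=a+1$, $k=hr-a$, $\delta=b+2$ and $n=mR-b$ satisfies our assumptions. Since $\phi\ge1$, the function $\dm$ therefore determines $\ex(m;h,a)$. As noted in \cite{Khabbazian}, this includes the extremal problem for graphs of given girth.

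\section{Applications to Linear LRCs}\label{sec:linear}

\subsection{Linear codes attaining the matroid optimum}

When $h=2$, every matroid $M(G)$ is representable, even if $n-k<mt$, so that the local parity checks cannot be independent.

\begin{lemma}\label{lem:two}
If $h=2$, then $M(G)$ is representable over every sufficiently large finite field.
\end{lemma}

\begin{proof}
By \eqref{eq:rank}, the bases of $M(G)$ are the $k$-sets $B$ with $|B\cap F_i|\le r$ for all $i$. Let $A_1,\dots,A_m$ be $(k-r)\times k$ matrices of indeterminates. For each $x\in E$, stack the one or two matrices $A_i$ with $x\in F_i$. Two of them have $k-a$ rows in total, and this case occurs only if $a\ge1$. Add rows of new indeterminates to obtain a $(k-1)\times k$ matrix, and let $v_x$ be its vector of signed maximal minors. Then $A_iv_x=0$ for $x\in F_i$, so the vectors indexed by $F_i$ have rank at most $r$. It remains to show that $\det(v_x)_{x\in B}$ is a nonzero polynomial for every basis $B$.

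Index the $k$ columns by $B$, and set the columns $B\cap F_i$ of $A_i$ to zero. Each $A_i$ keeps at least $k-r$ nonzero columns. Since $|F_i\cap F_j|\le a$, any two of the matrices together keep at least $k-a$ nonzero columns. By Hall's theorem, each $A_i$ and each stacked pair still has full row rank. For $x\in B$, the stacked rows vanish in column $x$, and we choose the added rows to complete them to a basis of the hyperplane where this coordinate is zero. Then $v_x$ is a nonzero multiple of the unit vector indexed by $x$, so the determinant is nonzero.

The number and the degrees of these determinants do not depend on the field. So over any large field some specialization makes all of them nonzero.
\end{proof}

\begin{thm}\label{thm:linear}
Suppose that at least one of the following holds:
\begin{enumerate}[(i)]
\item $b>\ex(m;h,a)$,
\item $h=2$,
\item $m\le(h-1)^2$,
\item $b\le a+(h-1)(h-2)r$,
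\item $a\le h-2$ or $b<m$.
\end{enumerate}
Then over every sufficiently large finite field there is a linear $[n,k]$ code with locality $(r,\delta)$ and $d=\dm(n,k,r,\delta)$. This code is optimal among all codes over all alphabets.
\end{thm}

\begin{proof}
Case (i) follows from Proposition~\ref{prop:lower} and Theorem~\ref{thm:upper}. So let $G$ be an admissible multigraph with $b$ edges. Case (ii) is Lemma~\ref{lem:two}.

In case (v) we may assume that all degrees are at most $r$. Indeed, if $a\le h-2$, then every component of $G$ has fewer than $h$ vertices, and hence at most $a$ edges. If $a\ge h-1$ and $b<m$, then $r\ge2$, and we take $G$ to be a path together with isolated vertices.

In cases (iii)--(v), Lemma~\ref{lem:count} now gives $|F_I|-t|I|\ge k$ for all $|I|\ge h$. Apply Lemma~\ref{lem:parity} with $t_i=t$ and $\nu=(h-1)t$.
\end{proof}

\begin{corollary}\label{cor:linear}
The conclusion of Theorem~\ref{thm:linear} holds if $k\le2r$, and it holds if $h\ge3$ and $\delta\le(h^2-3h+1)r+a+2$. In particular, it holds for all $n$ and $k$ when $\delta\le r+2$.
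\end{corollary}

\begin{proof}
Use (ii) and (iv), and the inequality $b\le r+\delta-2$.
\end{proof}

For $\delta=2$ we have $\phi=1$. So we recover the criterion of \cite{Khabbazian}, now also for nonlinear codes.

\begin{exam}
We have $\ex(m;2,a)=a\binom m2$. Hence for $r<k\le2r$, perfect codes exist if and only if $b\le a\binom m2$, whereas the construction of \cite{Pollanen} requires $b\le a(m-1)$. Take $(k,r,\delta)=(5,3,7)$. For $n=24$ we have $(m,a,b)=(3,1,3)$, and the optimal distance is $d^*=14$. For $n=23$ we have $b=4$, $s=5$ and $\phi=3$, so the optimal distance is $10$, although $d^*=13$.
\end{exam}

\subsection{Dependence on the characteristic}

One would like to remove the hypotheses from Theorem~\ref{thm:linear}. This is impossible.

\begin{thm}\label{thm:char}
Let $p$ be a sufficiently large prime, and let
$$
k=13,\quad r=4,\quad m=2(p^2+p+1),\quad b=(p+1)(p^2+p+1),\quad \delta>b,\quad n=m(\delta+3)-b .
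$$
Then the largest minimum distance of a linear $[n,k]$ code with locality $(r,\delta)$ is
\begin{enumerate}[(i)]
\item $d^*$, over every sufficiently large finite field of characteristic $p$;
\item $d^*-\phi$, over every finite field of sufficiently large characteristic.
\end{enumerate}
\end{thm}

\begin{proof}
See the Appendix.
\end{proof}

Here $h=4$ and $a=3$, the numbers $m$ and $b$ agree with \eqref{eq:notation}, and the thresholds on the fields depend on $p$ and $\delta$. For fixed $p$, the gap $\phi$ tends to infinity with $\delta$.

The codes in (i) are subcodes of evaluation codes on a flag variety; codes of this kind were studied by Rodier \cite{Rodier}. Part (ii) follows a familiar scheme from incidence geometry, which combines the counting argument of \cite{KST} with the following result.

\begin{thm}[\cite{APPRS}; see also {\cite[Theorem 1.1]{FPS}}]\label{thm:homog}
Let $Q$ be a real polynomial on $\mathbb{R}^N\times\mathbb{R}^N$. There is $c>0$ such that any finite sets $A,B\subset\mathbb{R}^N$ have subsets $A'$ and $B'$, with $|A'|\ge c|A|$ and $|B'|\ge c|B|$, such that $Q$ vanishes either everywhere or nowhere on $A'\times B'$.
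\end{thm}

\section{Conclusions}

The maximal minimum distance of a locally repairable matroid is one of two explicit numbers, and a Tur\'an number decides which. This value bounds all codes. Linear codes over large fields attain it, except possibly when
$$
h\ge3,\quad a\ge h-1,\quad m>(h-1)^2,\quad b\ge m\quad\text{and}\quad a+(h-1)(h-2)r<b\le\ex(m;h,a).
$$
In this range a perfect matroid exists, but the existence of a perfect linear code can depend on the characteristic.

Two questions remain. We do not know whether a perfect code, linear or not, exists over some alphabet for all parameters in this range. We also do not know whether dependence on the characteristic occurs already for $h=3$. We have made no attempt to minimize field sizes.

\appendix

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:structure}}]
We have $\mu<t$ and $\mu<f\le s$. Let $\cF$ be a sparse family that is maximal under inclusion, let $g=|\cF|$, and suppose that $g\le m-1$. We will find a list of at most $m-1$ nonnegative integers, with sum at least $s$, whose $h-1$ largest entries sum to at most $\mu$. This contradicts Lemma~\ref{lem:list}.

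Every locality set $S\notin\cF$ belongs to a critical subfamily of $\cF\cup\{S\}$. Critical families have at most $h$ members, so by Lemma~\ref{lem:families}(ii), $S$ lies in the closure of the union of at most two members of $\cF$. Hence $\cl(\un\cF)=E$. It follows that $k\le gr$, and so $g\ge h$.

Call a pair $\Pi\subseteq\cF$ \emph{special} if it is contained in a critical family with three members. Every element of $E$ lies in the closure of one member of $\cF$, or in $\cl(\un\Pi)$ for a special pair $\Pi$.

If $I\subseteq\cF$ has $h-1$ members, then $\rho(\un I)<k$ and $\eta(\un I)\ge(h-1)t$. So Proposition~\ref{prop:basic}(iii) gives
\begin{equation}\label{eq:closure}
|\cl(\un I)\setminus\un I|\le\mu .
\end{equation}

\emph{Step 1: there is a special pair.} Suppose not. Assign each element of $E\setminus\un\cF$ to a member of $\cF$ whose closure contains it, and let $x$ list the numbers of elements assigned to the $g$ members. The sum of $x$ is at least $n-gR\ge s$, and $\sigma_{h-1}(x)\le\mu$ by \eqref{eq:closure}. This is the required contradiction. So a special pair exists, and in particular $h\ge3$.

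\emph{Step 2: properties of a special pair.} Let $\Pi$ be special, let $J\supset\Pi$ be a critical triple, and put $X=\cl(\un\Pi)$. By Lemma~\ref{lem:families}(ii), $X$ is the closure of the union of any two members of $J$. Write $J=\{T_0,T_1,T_2\}$, where $D=\omega(\{T_1,T_2\})\le a$ is the largest overlap of a pair in $J$. Since $\omega(\{T_0,T_i\})\ge R-|T_0|+|T_0\cap T_i|$ for $i=1,2$, we have $|T_0\setminus(T_1\cup T_2)|\ge R-2D$. Define
$$
y=|X\setminus(T_1\cup T_2)|=|X|-2R+D,
$$
so that $y\ge0$ and $y\ge R-2D$. Lemma~\ref{lem:families}(i), applied to $\{T_1,T_2\}$, gives
\begin{equation}\label{eq:X}
\rho(X)\le2r-D,\qquad\eta(X)\ge2t+y .
\end{equation}
Since $\rho(X)<3r-a$, Lemma~\ref{lem:chain} with $j=3$ yields $y\le\mu$. Thus $R-2D\le\mu$.

From $\mu<t$ we get $2D>r$. From $\mu<s=R-b$ we get $b<2D\le2a$, which by hypothesis excludes $h=3$. From now on $h\ge4$.

\emph{Step 3: the special pair is unique.} Let $\Pi'\neq\Pi$ be another special pair, with corresponding $J'$ and $D'$. If $\Pi$ and $\Pi'$ are disjoint, then by \eqref{eq:X} the union of their four members has rank at most $4r-D-D'<3r<4r-a$. This contradicts Lemma~\ref{lem:families}(i).

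Otherwise $\Pi$ and $\Pi'$ share a member $S$. As $\pi_J(S)<t$, some $T\in J\setminus\{S\}$ has $|T\cap S|>(|S|-t)/2$. Choose $T'\in J'\setminus\{S\}$ in the same way. The pairs $\{S,T\}$ and $\{S,T'\}$ are sparse, so each of $S$, $T\setminus S$ and $T'\setminus S$ has more than $t$ elements. Deleting $t$ elements from each of these three sets, we obtain
$$
\rho(S\cup T\cup T')\le(|S|-t)+(r-|T\cap S|)+(r-|T'\cap S|)<2r<3r-a .
$$
But $\cl(S\cup T\cup T')$ contains all three members of $\Pi\cup\Pi'$. This again contradicts Lemma~\ref{lem:families}(i).

\emph{Step 4: counting.} Assign each element of $E\setminus(X\cup\un\cF)$ to a member of $\cF\setminus\Pi$ whose closure contains it. Let $x_1\ge\dots\ge x_{g-2}$ be the resulting numbers, and put $x_i=0$ for $i>g-2$. From $n\le|X|+(g-2)R+\sum_ix_i$ we get
\begin{equation}\label{eq:sum}
y+\sum_ix_i\ge s+D .
\end{equation}

Add to $X$, one at a time, the members corresponding to $x_1,\dots,x_{h-3}$. By Lemma~\ref{lem:families}(i), for $j\le h$ any $j$ members of $\cF$ have rank greater than $(j-1)r$, while any $j-1$ of them have rank at most $(j-1)r$. So no added member lies in the closure of the set built before it, and each raises $\eta$ by at least $t$. Then add the elements assigned to these members. The resulting set has rank at most $(h-1)r<k$, and by \eqref{eq:X} its nullity is at least $(h-1)t+y+\sigma_{h-3}(x)$. Hence
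\begin{equation}\label{eq:top}
y+\sigma_{h-3}(x)\le\mu .
\end{equation}
As $h\ge4$, this implies
\begin{equation}\label{eq:small}
x_1\le\mu-y<t-(R-2D)=2D-r<D .
\end{equation}

Append $\lfloor y/2\rfloor$ and $\lceil y/2\rceil$ to the list $x_1,\dots,x_{g-2}$, so that it has $g$ entries.

If $y<2x_{h-1}$, then both new entries are at most $x_{h-1}$, and $g-2\ge h-1$. The $h-1$ largest entries sum to $\sigma_{h-1}(x)$, which is at most $\mu$ by \eqref{eq:closure}. The total is at least $s$ by \eqref{eq:sum}.

If $y\ge2x_{h-1}$, then both new entries are at least $x_{h-1}$. Delete the entry $x_{h-2}$. The $h-1$ largest entries now sum to $y+\sigma_{h-3}(x)$, which is at most $\mu$ by \eqref{eq:top}. The total is still at least $s$, by \eqref{eq:sum} and \eqref{eq:small}.

In both cases we have contradicted Lemma~\ref{lem:list}. So $g\ge m$, and any $m$ members of $\cF$ form the required family.
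\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:char}(i)}]
Take $p\ge5$, so that $t\ge b\ge3m$. Let $\mathbb{K}$ be a finite field of characteristic $p$ with more than $2^n$ elements. A \emph{flag} is an incident point-line pair $(P,\ell)$ of the projective plane over $\mathbb{K}$. Let $G$ be the incidence graph of the subplane over $\mathbb{F}_p$. It has $m$ vertices, and its $b$ edges are flags.

For each vertex $v$, choose a set $F_v$ of $R$ flags containing $v$, including the $p+1$ flags of the subplane that contain $v$. Let $E=\bigcup_vF_v$. Then $|F_I|=R|I|-e(I)$ and $|E|=n$, and $F_v$ consists of all flags in $E$ that contain $v$.

Fix homogeneous coordinates for every point and every line. Let $C_0\subseteq\mathbb{K}^E$ be the code obtained by evaluating the forms of bidegree $(3,3)$ in the coordinates of $P$ and of $\ell$, and let $\rho$ be its rank function. On $F_v$ such a form restricts to a binary cubic form. So any four elements of $F_v$ span $F_v$, and $F_v$ is a locality set.

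For a set $I$ of vertices, and a point or line $v\notin I$ of the plane over $\mathbb{K}$, let $c_I(v)$ be the number of members of $I$ incident with $v$.

\emph{Claim.} Let $|I|\le3$, and let $Z\subseteq E\setminus F_I$ with $|Z|\le4$. Suppose that every point or line $v$ that occurs in $Z$ occurs in at most $4-c_I(v)$ flags of $Z$. Then $\rho(F_I\cup Z)=\rho(F_I)+|Z|$.

To prove this, fix $z=(P_0,\ell_0)\in Z$. It suffices to find a form that vanishes on $F_I\cup(Z\setminus\{z\})$ but not at $z$. We use a product of linear forms that are nonzero at $z$, with one factor for each of the at most six members of $I\cup(Z\setminus\{z\})$.

For a flag $(P',\ell')$, we may use a linear form in $P$ if $P'\ne P_0$, and a linear form in $\ell$ if $\ell'\ne\ell_0$. For a point $P'\in I$ we have $P'\neq P_0$, so we may use a linear form in $P$. If $P'\notin\ell_0$, we may instead use the linear form in $\ell$ that expresses $P'\in\ell$. Lines in $I$ are treated dually.

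Thus the factor is forced to be a form in $P$ only for the other flags of $Z$ with line $\ell_0$, and for the points of $I$ on $\ell_0$. By hypothesis there are at most three of these. Dually, at most three factors are forced to be forms in $\ell$. So we can choose at most three factors of each kind. Multiplying by further linear forms that are nonzero at $z$ gives bidegree $(3,3)$, and the claim follows.

Apply the claim to $4-c_I(v)$ flags of $F_v\setminus F_I$, for a vertex $v\notin I$. By induction this gives
$$
\rho(F_I)\ge4|I|-e(I)\qquad\text{for }|I|\le4 .
$$
Any four points and lines of a projective plane have at most three incidences among them. Hence $\rho(F_I)\ge13$ when $|I|=4$. For the same reason, if $|I|=3$, then $e(I)+c_I(v)\le3$ for all $v\notin I$. So the claim applies to any $1+e(I)$ flags of $E\setminus F_I$, and these flags together with $F_I$ have rank at least $13$.

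Now let $Y\subseteq E$ have $13+3t=n-d^*+1$ elements, and let $I=\{v:|Y\cap F_v|\ge4\}$. Then $F_I\subseteq\cl(Y)$. We have $|I|\ge3$, since otherwise $|Y|\le2R+3m<13+3t$. If $|I|=3$, then $|Y\setminus F_I|\ge13+3t-3R+e(I)=1+e(I)$. In every case, the previous paragraph gives $\rho(Y)\ge13$.

Finally, multiply a generator matrix of $C_0$ on the left by a matrix of indeterminates with $13$ rows. For each such $Y$, some $13\times13$ minor with columns in $Y$ is a nonzero polynomial, of degree at most one in each indeterminate. There are at most $2^n$ sets $Y$, so some specialization in $\mathbb{K}$ keeps all these minors nonzero. The resulting subcode has dimension $13$, locality $(r,\delta)$ and $d\ge d^*$. Equality holds by \eqref{eq:singleton}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:char}(ii)}]
The value $d^*-\phi$ is reached by Proposition~\ref{prop:lower}. Suppose that linear codes with $d>d^*-\phi$ exist in infinitely many characteristics. There are only finitely many matroids on $[n]$, so one matroid with $d>d^*-\phi$ is representable in infinitely many characteristics. By the Lefschetz principle, it is represented by vectors in $\mathbb{C}^{13}$.

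\emph{Step 1: a graph without $4$-cycles.} Theorem~\ref{thm:structure} gives a sparse family $\{S_1,\dots,S_m\}$. Let $V_i$ be the span of $S_i$. By Lemma~\ref{lem:families}(i), $\dim V_i\le4$, and any four of the $V_i$ span $\mathbb{C}^{13}$. So at most three of them have dimension less than $4$. If $\dim V_i=4$, then $|S_i|=R$ and any four elements of $S_i$ form a basis of $V_i$. In particular, the elements of $S_i$ are then nonzero and pairwise nonparallel.

Take the multigraph from the proof of Lemma~\ref{lem:graph}. Its edge multiplicities are at most $3$. Delete the vertices with $\dim V_i<4$, and keep one edge from each class of parallel edges. We obtain a simple graph $G$ with at least $(b-9m)/3$ edges and no $4$-cycle. Each edge $ij$ is labelled by an element of $S_i\cap S_j$, and the edges with a given label form a forest.

\emph{Step 2: a partition.} Represent each remaining $V_i$ by a basis, viewed as a point of $\mathbb{R}^{104}$. The condition $V_i\cap V_j\ne0$ is the vanishing of a fixed real polynomial $Q$, namely the sum of the squared moduli of the $8\times8$ minors of the two bases together. Call a product $A\times B$ of vertex sets \emph{full} if $Q$ vanishes everywhere on it, \emph{empty} if $Q$ vanishes nowhere on it, and \emph{mixed} otherwise.

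By Theorem~\ref{thm:homog}, every product contains a full or empty subproduct with at least a fraction $c^2$ of its pairs. The rest splits into at most two products, to which we apply the theorem again. After a bounded number of rounds, at most $m^2/100$ pairs remain. Take the common refinement of all the vertex sets that have appeared. This partitions the vertices of $G$ into at most $L$ parts, where $L$ is an absolute constant, such that
\begin{equation}\label{eq:mixed}
\sum_{A\times B\text{ mixed}}|A||B|\le m^2/100 .
\end{equation}
The sum is over ordered pairs of parts, with $A=B$ allowed. Empty products contain no edges of $G$.

\emph{Step 3: a full product $A\times B$ of parts contains at most $3m$ edges.} This is clear if $|A|\le3$ or $|B|\le3$. Otherwise, let $ij$ and $ij'$ be distinct edges with $i\in A$ and $j,j'\in B$. Choose $i'\in A\setminus\{i,j,j'\}$, and put $U=V_i+V_{i'}$. Since the four spaces span $\mathbb{C}^{13}$,
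$$
\dim(U\cap V_j)+\dim(U\cap V_{j'})\le\dim U-5 .
$$
Both $V_j$ and $V_{j'}$ meet both $V_i$ and $V_{i'}$ nontrivially. If $\dim U=8$, then each term on the left is at least $2$, which is impossible. So $\dim U=7$, and both terms equal $1$. It follows that
$$
V_i\cap V_j=V_i\cap V_{i'}=V_i\cap V_{j'},
$$
and that this space has dimension one. As $S_i$ has no parallel elements, $ij$ and $ij'$ have the same label. The same argument applies with $A$ and $B$ interchanged. So each connected component of the graph of edges between $A$ and $B$ has a single label. These edges therefore form a forest, and there are fewer than $m$ of them.

\emph{Step 4: mixed products.} For a part $A$, let $N_A$ be the union of the parts $B$ for which $A\times B$ is mixed. Let $d_A(v)$ be the number of neighbours of $v$ in $A$. Since $G$ has no $4$-cycle, $\sum_v\binom{d_A(v)}2\le\binom{|A|}2$. By the Cauchy--Schwarz inequality,
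$$
\sum_{v\in N_A}d_A(v)\le|A|\sqrt{|N_A|}+|N_A| .
$$
Sum over $A$, and use the Cauchy--Schwarz inequality again together with \eqref{eq:mixed}. This shows that the mixed products contain at most $m^{3/2}/10+Lm$ edges.

Altogether,
$$
\frac{b-9m}3\le\frac{m^{3/2}}{10}+(3L^2+L)m .
$$
But $b>(m/2)^{3/2}>0.35\,m^{3/2}$, so this inequality fails once $p$ exceeds an absolute constant. This contradiction completes the proof.
\end{proof}

\end{document}
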